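# Full Abstraction for Relational Graph Models from a Single Böhm-Out Step

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breuvart, Manzonetto and Ruoppolo characterized the relational graph models that are fully abstract for the observational theories $\mathcal H^+$ and $\mathcal H^*$. They are the extensional models that are, respectively, λ-König and hyperimmune. We give one short proof of both characterizations, in their equational and inequational forms. It uses no approximation theorem, no separation theorem and no description of the observational preorders by Böhm trees. Their place is taken by one lemma comparing two head normal forms. The same lemma recovers the minimal relational graph theory, and shows that every extensional relational graph model satisfies the ω-rule.

## Introduction

Two λ-terms are observationally equivalent when no context tells them apart. Observing β-normal forms gives Morris's theory $\mathcal H^+$, and observing head normal forms gives $\mathcal H^*$. A model is fully abstract for one of these theories when it validates exactly its equations. The main results of [BMR18] determine when this happens for a relational graph model. The model must be extensional, and *every* infinite recursive tree (for $\mathcal H^+$) or *no* infinite recursive tree (for $\mathcal H^*$) must have a path along which some element of the model unfolds forever.

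### The Known Proofs

The two characterizations are proved separately in [BMR18]. Both use an Approximation Theorem for the models and the maximality of $\mathcal H^*$.

- The proof for $\mathcal H^+$ also imports Lévy's description of Morris's preorder by extensional approximants, and the Morris Separation Theorem of [BMPR16], whose full proof is in [IMP19].
- The proof for $\mathcal H^*$ imports the Hyland–Wadsworth description of that preorder by infinite η-expansions. It then factors these expansions through auxiliary relations on Böhm-like trees.

Each of the three imported theorems rests on a Böhm-out argument.

### A Uniform Proof

We use none of these results. Given an inequational theory $\sqsubseteq$ that preserves solvability, we write $M\preceq N$ when $M\sqsubseteq N$ holds after replacing the free variables by large enough tuplers. The relation $\preceq$ passes from two head normal forms to their arguments (Lemma 2.5). Böhm's technique is therefore needed only at the root of a term. There is no position of disagreement to find, and no context to build along a path.

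The rest consists of three short inductions. One shows that $\preceq$ transports normalizability, one computes the typings of an η-expansion, and one shows that $\preceq$ transports typings. The characterizations follow by taking for $\sqsubseteq$ the observational preorders and the preorder of the model.

### Related Works

The characterizations, and the insight that they depend on the η-expansions of a variable, come from [BMPR16, BMR18], following [Bre14]. Lemmas 2.2, 3.2 and 4.1 are versions of facts in [BMR18], and we prove them again.

Tuplers go back to Böhm [Böh68], and choosing their arities large and distinct is classical [Bar84, §10.3; Kri93]. The coinductive comparison of head normal forms follows Lassen [Las99]. That typing derivations shrink under head reduction is due to de Carvalho [dC18]. Induction on their size is used to move typings along a normal form simulation in [ALF23].

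What we add is the relation $\preceq$ for an arbitrary theory, and its use in place of the tree-theoretic results listed above. Corollary 5.4 answers Problem 1 of [BMR18], and is new to our knowledge.

### Outline

Section 1 fixes notation and lists the textbook facts that we assume. Section 2 contains the syntactic argument. Section 3 presents the models, and Section 4 compares them with arbitrary theories. Section 5 proves the two characterizations. Section 6, on which they do not depend, treats the minimal theory.

## 1. Preliminaries

### 1.1. Trees

A *tree* $T$ is a partial function from finite sequences of positive integers to $\mathbb N$. Its domain contains the empty sequence $\varepsilon$, and contains $\sigma.j$ exactly when it contains $\sigma$ and $1\le j\le T(\sigma)$. We write $T_j$ for the subtree at the $j$-th child of the root.

A tree is *recursive* if it is a partial recursive function. An *infinite path* of $T$ is a sequence $j_1,j_2,\dots$ whose finite prefixes all lie in the domain. By König's lemma, such a path exists exactly when the domain is infinite.

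### 1.2. The Lambda Calculus

Notation follows [Bar84]. In particular $\mathbf I=\lambda x.x$ and $\Omega=(\lambda x.xx)(\lambda x.xx)$. A *head normal form* (hnf) is a term $\lambda x_1\dots x_p.yM_1\cdots M_k$. A term is *solvable* if it is β-convertible to an hnf, and *normalizable* if it is β-convertible to a β-normal form.

We assume only the following facts [Bar84, Ch. 6 and §8.3].

- **(L1)** Two β-convertible hnfs have the same abstractions up to renaming, the same head variable and the same number of arguments. Corresponding arguments are β-convertible.
- **(L2)** If $MN$, $\lambda x.M$ or $M\{N/x\}$ is solvable, then so is $M$. The term $\Omega$ is unsolvable.
- **(L3)** Recursive functions are λ-definable, and terms can be defined by fixed point equations.

By (L1), an hnf is normalizable exactly when its arguments are.

### 1.3. Inequational Theories

An *inequational theory* is a preorder $\sqsubseteq$ on terms that contains $=_\beta$ and is closed under contexts. It is closed under substitution, since $M\{P/x\}=_\beta(\lambda x.M)P$. We call it *adequate* if, whenever $M\sqsubseteq N$ and $M$ is solvable, $N$ is solvable.

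We write $M\sqsubseteq_{\mathcal H^+}N$ if $C[N]$ is normalizable for every context $C$ such that $C[M]$ is. The relation $\sqsubseteq_{\mathcal H^*}$ is defined in the same way from solvability. Both are inequational theories, and $\mathcal H^+$ and $\mathcal H^*$ are the associated equivalences.

By definition, $\sqsubseteq_{\mathcal H^*}$ is the greatest adequate inequational theory.

The theory $\sqsubseteq_{\mathcal H^+}$ is adequate too. Let $M\sqsubseteq_{\mathcal H^+}N$ with $M$ solvable. The closure $\lambda\vec y.M$ has an hnf $\lambda x_1\dots x_p.x_iM_1\cdots M_k$. If $\vec R$ consists of $p$ copies of $\lambda u_1\dots u_k.\mathbf I$, then $(\lambda\vec y.M)\vec R=_\beta\mathbf I$. So $(\lambda\vec y.N)\vec R$ is normalizable, and $N$ is solvable by (L2).

## 2. Adequate Theories and η-Expansions

### 2.1. Expansions of a Variable

**Definition 2.1.** The relation "$E$ *expands* $x$ *along* $T$" is the greatest one that implies

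$$E=_\beta\lambda z_1\dots z_m.xE_1\cdots E_m, \tag{1}$$

where $m=T(\varepsilon)$, the variables $x,z_1,\dots,z_m$ are distinct, and each $E_j$ expands $z_j$ along $T_j$.

This relation is invariant under β-conversion and renaming of variables. By (L1), every hnf of such an $E$ has the form (1).

**Lemma 2.2.**

1. *Let $E$ expand $x$ along $T$. Then $T$ is recursive, and $T$ is finite if and only if $E$ is normalizable. If $\theta$ substitutes closed terms for variables other than $x$, then $E\theta$ also expands $x$ along $T$.*
2. *For every recursive tree $T$, some term expands $x$ along $T$.*

*Proof.* (1) One computes $T(\sigma)$ by finding successive hnfs along $\sigma$. If $T$ is finite, then $E$ is normalizable by induction on $T$. The converse is an induction on the normal form of $E$. For the last claim, choose $\vec z$ fresh. Then $E\theta=_\beta\lambda\vec z.x(E_1\theta)\cdots(E_m\theta)$, and we conclude by coinduction.

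(2) Code pairs $(\sigma,j)$ by numerals $\ulcorner\sigma,j\urcorner$. By (L3) there is a closed term $F$ such that, for $\sigma$ in the domain of $T$,

$$F\ulcorner\sigma,j\urcorner x=_\beta\begin{cases}\lambda z.F\ulcorner\sigma,j+1\urcorner\big(x\,(F\ulcorner\sigma.j,1\urcorner z)\big)&\text{if }j\le T(\sigma),\\ x&\text{otherwise.}\end{cases}$$

Then $F\ulcorner\sigma,1\urcorner x$ satisfies (1) with $m=T(\sigma)$ and $E_j=F\ulcorner\sigma.j,1\urcorner z_j$. So $F\ulcorner\varepsilon,1\urcorner x$ expands $x$ along $T$. ∎

**Definition 2.3.** An inequational theory $\sqsubseteq$ *accepts* a tree $T$ if $x\sqsubseteq E$ for some variable $x$ and some $E$ that expands $x$ along $T$.

### 2.2. Matching Head Normal Forms

The *tupler* $\mathbf P_a=\lambda w_1\dots w_aw.ww_1\cdots w_a$ moves its $(a+1)$-th argument into head position. Enumerate the variables as $v_1,v_2,\dots$. Let $M^{(n)}$ be the closed term obtained from $M$ by substituting $\mathbf P_{s\cdot n}$ for each free variable $v_s$.

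**Definition 2.4.** Given an inequational theory $\sqsubseteq$, we set

$$M\preceq N\iff M^{(n)}\sqsubseteq N^{(n)}\text{ for all sufficiently large }n.$$

The relation $\preceq$ contains $\sqsubseteq$ and is invariant under β-conversion. Moreover $M\preceq N$ implies $Mz\preceq Nz$. In particular,

$$\lambda z.M\preceq N\quad\text{implies}\quad M\preceq Nz. \tag{2}$$

This deals with abstractions. The next lemma deals with the remaining hnfs.

**Lemma 2.5 (Matching).** *Let $\sqsubseteq$ be adequate and let $xM_1\cdots M_k\preceq N$. Then*

$$N=_\beta\lambda z_1\dots z_m.xN_1\cdots N_kE_1\cdots E_m,$$

*where no $z_j$ is free in $x\vec M$, each $M_i\preceq N_i$, and each $E_j$ expands $z_j$ along a tree accepted by $\sqsubseteq$.*

*Proof.* Throughout, $n$ is sufficiently large.

*Step 1: the heads agree.* The term $(x\vec M)^{(n)}$ is a tupler $\mathbf P_a$ applied to $k\le a$ arguments, so it is solvable. Hence $N^{(n)}$ is solvable, and so is $N$ by (L2). Write $N=_\beta\lambda z_1\dots z_m.yQ_1\cdots Q_l$ with $\vec z$ fresh. Then $x\vec M\vec z\preceq y\vec Q$.

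Let $x=v_s$ and $y=v_t$. Put $d=sn-(k+m)$ and $e=tn-l$, both non-negative. Apply the two sides of $(x\vec M\vec z)^{(n)}\sqsubseteq(y\vec Q)^{(n)}$ to the arguments

$$\underbrace{\Omega\cdots\Omega}_{d}\;u\;\underbrace{\Omega\cdots\Omega}_{e},$$

where $u$ is a variable. The left tupler moves $u$ into head position, so the left side is solvable. The right tupler moves the $(e+1)$-th of these arguments into head position. By adequacy and (L2) this argument is not $\Omega$, so $d=e$.

Thus $(s-t)n=k+m-l$ for all large $n$. This forces $x=y$ and $l=k+m$, and we may write $\vec Q=N_1,\dots,N_k,E_1,\dots,E_m$.

*Step 2: the arguments are related.* Let $\theta_n$ be the substitution $(-)^{(n)}$ restricted to the variables other than $\vec z$. Apply the two sides of $(x\vec M)^{(n)}\sqsubseteq N^{(n)}$ to $\vec z$, then to $d$ copies of $\Omega$, and then to the projection $\lambda w_1\dots w_{sn}.w_h$. The choices $h=i$ and $h=k+j$ give

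$$M_i^{(n)}\sqsubseteq N_i\theta_n\qquad\text{and}\qquad z_j\sqsubseteq E_j\theta_n. \tag{3}$$

Substituting the corresponding tuplers for $\vec z$ in (3) yields $M_i\preceq N_i$ and $z_j\preceq E_j$.

*Step 3: the extra arguments are accepted expansions.* For $k=0$, Steps 1 and 2 say that $z\preceq E$ always implies $E=_\beta\lambda u_1\dots u_r.zG_1\cdots G_r$ with $\vec u$ fresh and $u_i\preceq G_i$. Iterating this defines a tree along which $E$ expands $z$.

So each $E_j$ expands $z_j$ along some tree. By Lemma 2.2(1), $E_j\theta_n$ expands $z_j$ along the same tree. By (3), this tree is accepted. ∎

**Proposition 2.6.** *An adequate inequational theory that accepts only finite trees is contained in $\sqsubseteq_{\mathcal H^+}$.*

*Proof.* The theory is closed under contexts and contained in $\preceq$. So it suffices to show that $N$ is normalizable whenever $M\preceq N$ and $M$ is normal. We argue by induction on $M$.

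If $M=x\vec M$, write $N$ as in Lemma 2.5. The $N_i$ are normalizable by induction, and the $E_j$ by Lemma 2.2(1).

If $M=\lambda z.M'$ with $z$ fresh, then $Nz$ is normalizable by (2) and induction. By (L2), $N$ has an hnf. This is either $\lambda z.N'$ with $N'=_\beta Nz$, or $y\vec N$ with $y\vec Nz=_\beta Nz$. In both cases it is normalizable. ∎

## 3. The Relational Graph Models

### 3.1. Models as Type Systems

**Definition 3.1.** A *relational graph model* (rgm) $\mathcal D$ is an infinite set $D$ with an injection $\mathcal M_{\mathrm f}(D)\times D\to D$, written $(a,\alpha)\mapsto(a\to\alpha)$. Here $\mathcal M_{\mathrm f}(D)$ is the set of finite multisets over $D$. Elements of the image are called *arrows*, and $\mathcal D$ is *extensional* if every element is an arrow.

An *environment* $\Gamma$ assigns a finite multiset to each variable, and assigns $[\,]$ to all but finitely many. Environments are added pointwise. The interpretation $[\![M]\!]$ is the set of *typings* $(\Gamma,\alpha)$ such that $\Gamma\vdash M:\alpha$ follows from these rules:

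$$\frac{}{x:[\alpha]\vdash x:\alpha}\qquad\frac{\Gamma,x:a\vdash M:\alpha}{\Gamma\vdash\lambda x.M:a\to\alpha}\qquad\frac{\Gamma\vdash M:[\beta_1,\dots,\beta_r]\to\alpha\qquad(\Delta_i\vdash N:\beta_i)_{1\le i\le r}}{\Gamma+\Delta_1+\dots+\Delta_r\vdash MN:\alpha}$$

They are the inductive clauses of the relational interpretation, with tuples of multisets written as environments. If $\Gamma\vdash M:\alpha$, then $\Gamma$ is empty on the variables that are not free in $M$. The *size* of a derivation is its number of rule instances.

We write $M\sqsubseteq_{\mathcal D}N$ for $[\![M]\!]\subseteq[\![N]\!]$, and $\mathrm{Th}(\mathcal D)$ for the associated equivalence.

**Lemma 3.2.** *Let $\mathcal D$ be an rgm.*

1. *If $\Gamma\vdash M:\alpha$ has a derivation of size $s$, then $M$ has an hnf $H$ such that $\Gamma\vdash H:\alpha$ has a derivation of size at most $s$.*
2. *The relation $\sqsubseteq_{\mathcal D}$ is an adequate inequational theory.*
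3. *If $z$ is not free in $N$, the typings of $\lambda z.Nz$ are those typings of $N$ whose type is an arrow. In particular, $\mathcal D$ is extensional if and only if it equates $x$ and $\lambda z.xz$.*

*Proof.* Since $\to$ is injective, a derivation for $(\lambda x.P)Q$ consists of a derivation of $\Gamma,x:[\beta_1,\dots,\beta_r]\vdash P:\alpha$, derivations of $\Delta_i\vdash Q:\beta_i$, and two final rules. The derivation for $P$ has exactly $r$ axioms for $x$, of types $\beta_1,\dots,\beta_r$. Replacing them by the derivations for $Q$ gives a strictly smaller derivation of the same typing for $P\{Q/x\}$.

Conversely, take a derivation for $P\{Q/x\}$. Cut out the subderivations for the substituted copies of $Q$, and put axioms for $x$ in their place. The pieces assemble into a derivation of the same typing for $(\lambda x.P)Q$.

So a redex and its contractum have the same typings. The typings of a term depend monotonically on those of its immediate subterms, so $\sqsubseteq_{\mathcal D}$ is an inequational theory.

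A head redex is typed exactly once in any derivation. Each head reduction step therefore decreases the size, which proves (1). Every hnf is typable, by giving its head variable a type $[\,]\to\dots\to[\,]\to\alpha$. Hence the typable terms are exactly the solvable ones, which completes (2).

For (3), the rules show that $\Gamma,z:a\vdash Nz:\alpha$ holds exactly when $\Gamma\vdash N:a\to\alpha$ does. ∎

### 3.2. Lambda König and Hyperimmune Models

Write $\alpha\rhd_j\beta$ when $\alpha=a_1\to\dots\to a_j\to\alpha'$ with $\beta\in a_j$.

**Definition 3.3** ([BMR18])**.** An element $\alpha_0\in D$ is a *witness* for a tree $T$ if there is a chain

$$\alpha_0\rhd_{j_1}\alpha_1\rhd_{j_2}\alpha_2\rhd_{j_3}\cdots$$

such that $j_1,j_2,\dots$ is an infinite path of $T$. Let $\mathsf W(T)$ be the set of witnesses for $T$. The model is *λ-König* if every infinite recursive tree has a witness, and *hyperimmune* if none has.

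Finite trees never have witnesses.

**Example 3.4.** We use three standard models, all presented in [BMR18].

- $\mathcal D_\star$ consists of the finite expressions built from an atom $\star$ by the operation $a\to\alpha$, where $[\star]\to\star$ is identified with $\star$. It is extensional. Since $\star\rhd_j\star$ for all $j$, it is λ-König by König's lemma.
- $\mathcal D_\omega$ is built in the same way, identifying $[\,]\to\star$ with $\star$ instead. It is extensional. Here $\alpha\rhd_j\beta$ makes $\beta$ a proper subexpression of $\alpha$, so it is hyperimmune.
- $\mathcal E$ is built from countably many atoms with no identification. It is not extensional.

## 4. Comparing a Theory with a Model

In this section $\mathcal D$ is an extensional rgm. For each $m$, every $\alpha\in D$ is then uniquely of the form $a_1\to\dots\to a_m\to\alpha'$.

**Lemma 4.1.** *If $E$ expands $x$ along $T$, then*

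$$\Gamma\vdash E:\alpha\iff\Gamma=x:[\alpha]\ \text{ and }\ \alpha\notin\mathsf W(T).$$

*Consequently, each of $x\sqsubseteq_{\mathcal D}E$ and $[\![x]\!]=[\![E]\!]$ is equivalent to $\mathsf W(T)=\emptyset$.*

*Proof.* Let $m=T(\varepsilon)$ and $\alpha=a_1\to\dots\to a_m\to\alpha'$. Then $\alpha\in\mathsf W(T)$ exactly when some $a_j$ contains an element of $\mathsf W(T_j)$.

($\Rightarrow$) We use induction on the size of the derivation. By Lemma 3.2(1) we may assume that $E$ is an hnf $\lambda\vec z.xE_1\cdots E_m$ as in (1). The derivation gives the head $x$ a type $b_1\to\dots\to b_m\to\alpha'$. For each occurrence of an element $\beta$ in $b_j$, it contains a smaller derivation of some $\Delta\vdash E_j:\beta$. By induction, $\Delta=z_j:[\beta]$ and $\beta\notin\mathsf W(T_j)$. Adding the environments gives $a_j=b_j$ for all $j$. Hence $\Gamma=x:[\alpha]$ and $\alpha\notin\mathsf W(T)$.

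($\Leftarrow$) If $z_j:[\beta]\vdash E_j:\beta$ for all $j\le m$ and $\beta\in a_j$, then the rules give $x:[\alpha]\vdash E:\alpha$. So if this last judgment fails, there are $j\le m$ and $\beta$ with $\alpha\rhd_j\beta$ such that $z_j:[\beta]\vdash E_j:\beta$ fails. The same reasoning applies to $E_j$, $T_j$ and $\beta$. Repeating it forever gives a chain showing that $\alpha\in\mathsf W(T)$. ∎

**Proposition 4.2 (Comparison).** *Let $\sqsubseteq$ be an adequate inequational theory, and suppose that no tree accepted by $\sqsubseteq$ has a witness in $\mathcal D$. Then $\preceq$, and hence $\sqsubseteq$, is contained in $\sqsubseteq_{\mathcal D}$.*

*Proof.* Let $M\preceq N$ and $\Gamma\vdash M:\alpha$. We prove $\Gamma\vdash N:\alpha$ by induction on the size of the derivation. By Lemma 3.2(1) we may assume that $M$ is an hnf.

*Case $M=\lambda z.M'$, with $z$ fresh.* Then $\alpha=a\to\alpha'$, and $\Gamma,z:a\vdash M':\alpha'$ has a smaller derivation. By (2) and induction, $\Gamma,z:a\vdash Nz:\alpha'$. So $\Gamma\vdash\lambda z.Nz:\alpha$, and Lemma 3.2(3) gives $\Gamma\vdash N:\alpha$.

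*Case $M=x\vec M$.* Write $N=_\beta\lambda z_1\dots z_m.x\vec N\vec E$ as in Lemma 2.5. By induction, every subderivation for an $M_i$ can be replaced by one for $N_i$ with the same typing. Hence $\Gamma\vdash x\vec N:\alpha$.

Write $\alpha=a_1\to\dots\to a_m\to\alpha'$. Each $E_j$ expands $z_j$ along a tree without witnesses, so $z_j:[\beta]\vdash E_j:\beta$ for every $\beta$ by Lemma 4.1. As $\Gamma$ is empty on $\vec z$, we obtain

$$\Gamma,z_1:a_1,\dots,z_m:a_m\vdash x\vec N\vec E:\alpha'.$$

Abstracting $\vec z$ gives $\Gamma\vdash N:\alpha$. ∎

## 5. Characterizing the Fully Abstract Models

### 5.1. Models of $\mathcal H^+$

**Theorem 5.1.** *These conditions on an rgm $\mathcal D$ are equivalent:*

1. *$\mathcal D$ is extensional and λ-König;*
2. *$\sqsubseteq_{\mathcal D}$ coincides with $\sqsubseteq_{\mathcal H^+}$;*
3. *$\mathrm{Th}(\mathcal D)=\mathcal H^+$.*

*Proof.* (1 ⇒ 2) If $x\sqsubseteq_{\mathcal H^+}E$, then $E$ is normalizable. By Lemma 2.2(1), $\sqsubseteq_{\mathcal H^+}$ therefore accepts only finite trees. By Proposition 4.2 it is contained in $\sqsubseteq_{\mathcal D}$.

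Conversely, a tree accepted by $\sqsubseteq_{\mathcal D}$ is recursive by Lemma 2.2(1), and has no witness by Lemma 4.1. Since $\mathcal D$ is λ-König, it is finite. By Proposition 2.6, $\sqsubseteq_{\mathcal D}$ is contained in $\sqsubseteq_{\mathcal H^+}$.

(2 ⇒ 3) Immediate.

(3 ⇒ 1) The first implication, applied to $\mathcal D_\star$, gives $\mathrm{Th}(\mathcal D)=\mathrm{Th}(\mathcal D_\star)$. So $\mathcal D$ is extensional by Lemma 3.2(3). Let $T$ be infinite and recursive. By Lemma 2.2, some non-normalizable $E$ expands $x$ along $T$. Then $\mathcal H^+$ does not equate $x$ and $E$, so $\mathsf W(T)\neq\emptyset$ by Lemma 4.1. ∎

### 5.2. Models of $\mathcal H^*$

**Theorem 5.2.** *These conditions on an rgm $\mathcal D$ are equivalent:*

1. *$\mathcal D$ is extensional and hyperimmune;*
2. *$\sqsubseteq_{\mathcal D}$ coincides with $\sqsubseteq_{\mathcal H^*}$;*
3. *$\mathrm{Th}(\mathcal D)=\mathcal H^*$.*

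*Proof.* (1 ⇒ 2) The trees accepted by $\sqsubseteq_{\mathcal H^*}$ are recursive, so they have no witness in $\mathcal D$. By Proposition 4.2, $\sqsubseteq_{\mathcal H^*}$ is contained in $\sqsubseteq_{\mathcal D}$. The converse inclusion holds because $\sqsubseteq_{\mathcal D}$ is adequate.

(2 ⇒ 3) Immediate.

(3 ⇒ 1) The first implication, applied to $\mathcal D_\omega$, gives $\mathrm{Th}(\mathcal D)=\mathrm{Th}(\mathcal D_\omega)$. So $\mathcal D$ is extensional by Lemma 3.2(3). Let $T$ be recursive, and choose $E$ expanding $x$ along $T$. By Lemma 4.1, $\mathcal D_\omega$ equates $x$ and $E$. Hence so does $\mathcal D$, and by the same lemma $T$ has no witness in $\mathcal D$. ∎

### 5.3. Arbitrary Extensional Models

Proposition 4.2 also applies to the models that are neither λ-König nor hyperimmune.

**Corollary 5.3.** *For extensional rgms $\mathcal D$ and $\mathcal D'$, these conditions are equivalent:*

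1. *$\sqsubseteq_{\mathcal D}$ is contained in $\sqsubseteq_{\mathcal D'}$;*
2. *$\mathrm{Th}(\mathcal D)\subseteq\mathrm{Th}(\mathcal D')$;*
3. *every recursive tree without a witness in $\mathcal D$ has no witness in $\mathcal D'$.*

*Proof.* Clearly (1) implies (2), and (2) implies (3) by Lemmas 2.2(2) and 4.1. The trees accepted by $\sqsubseteq_{\mathcal D}$ are recursive and have no witness in $\mathcal D$. So (3) implies (1) by Proposition 4.2. ∎

**Corollary 5.4 (ω-rule).** *Let $\mathcal D$ be an extensional rgm. If $MZ\sqsubseteq_{\mathcal D}NZ$ for every closed term $Z$, then $M\sqsubseteq_{\mathcal D}N$. In particular, $\mathrm{Th}(\mathcal D)$ satisfies the ω-rule.*

*Proof.* Take $\sqsubseteq$ to be $\sqsubseteq_{\mathcal D}$, and let $z=v_s$ be fresh. For every $n$,

$$(Mz)^{(n)}=(M\mathbf P_{sn})^{(n)}\sqsubseteq_{\mathcal D}(N\mathbf P_{sn})^{(n)}=(Nz)^{(n)}.$$

So $Mz\preceq Nz$. Proposition 4.2 applies by Lemma 4.1, and gives $Mz\sqsubseteq_{\mathcal D}Nz$. Abstract $z$ and use Lemma 3.2(3). ∎

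## 6. The Minimal Relational Graph Theory

The remaining principal result of [BMR18] also follows from Lemma 2.5.

**Definition 6.1.** Let $\sqsubseteq_{\mathsf r}$ be the greatest relation with the following property. If $M\sqsubseteq_{\mathsf r}N$ and $M=_\beta\lambda\vec x.yM_1\cdots M_k$, with $\vec x$ not free in $N$, then $N\vec x=_\beta yN_1\cdots N_k$ with $M_i\sqsubseteq_{\mathsf r}N_i$ for all $i$.

By (L1) and (L2), the equation $N\vec x=_\beta y\vec N$ says that $\lambda\vec x.y\vec N$ arises, up to β-conversion of the arguments, by η-expanding an hnf of $N$ at the root.

It follows that $\sqsubseteq_{\mathsf r}$ is the relation of [BMR18, §5]. That relation asks for a possibly infinite η-expansion $U$ of the Böhm tree $\mathrm{BT}(N)$, such that $\mathrm{BT}(M)$ results from $U$ by replacing subtrees with $\bot$. Reading this condition at the root gives the property in Definition 6.1. Conversely, for $M\sqsubseteq_{\mathsf r}N$, define $U(M,N)$ corecursively as $\mathrm{BT}(N)$ if $M$ is unsolvable, and as $\lambda\vec x.y\,U(M_1,N_1)\cdots U(M_k,N_k)$ otherwise.

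The next theorem is proved for $\mathcal E$ in [BMR18], where its extension to all non-extensional models is indicated without proof. Our choice of $\gamma$ below adapts the use of fresh atoms in that paper.

**Theorem 6.2.** *For every rgm $\mathcal D$, the relation $\sqsubseteq_{\mathsf r}$ is contained in $\sqsubseteq_{\mathcal D}$. The two coincide when $\mathcal D$ is not extensional, for instance when $\mathcal D=\mathcal E$. The least λ-theory of an rgm is equality of Böhm trees.*

*Proof.* Let $M\sqsubseteq_{\mathsf r}N$ and $\Gamma\vdash M:\alpha$. We use induction on the size of the derivation, and may assume that $M=\lambda\vec x.y\vec M$. By induction we can replace the subderivations for each $M_i$ by derivations for $N_i$. This gives $\Gamma\vdash\lambda\vec x.N\vec x:\alpha$, so $\Gamma\vdash N:\alpha$ by Lemma 3.2(2) and (3).

Now let $\mathcal D$ be non-extensional. We show that $\sqsubseteq_{\mathcal D}$ has the property in Definition 6.1. If $M\sqsubseteq_{\mathcal D}N$ and $M=_\beta\lambda\vec x.yM_1\cdots M_k$, then $y\vec M\sqsubseteq_{\mathcal D}N\vec x$. Lemma 2.5 gives $N\vec x=_\beta\lambda z_1\dots z_m.y\vec N\vec E$. The term $y\vec M$ can be given a type that is not an arrow, whereas an abstraction cannot. So $m=0$.

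Suppose that $\Gamma\vdash M_i:\beta$. Since $D$ is infinite and $\to$ is injective, we can choose $\gamma$ such that no element of $\Gamma(y)$ has the form $b_1\to\dots\to b_k\to\gamma$. Let $\delta$ be the element of this form with $b_i=[\beta]$ and every other $b_h$ empty. Then $\Gamma+(y:[\delta])\vdash y\vec M:\gamma$, so $y\vec N$ has the same typing. In its derivation the head $y$ must receive $\delta$, by the choice of $\gamma$. The only other premise is then $\Gamma\vdash N_i:\beta$. Thus $M_i\sqsubseteq_{\mathcal D}N_i$.

Finally, let $M\sqsubseteq_{\mathsf r}N\sqsubseteq_{\mathsf r}M$. Either both terms are unsolvable, or both have hnfs, each with at most as many abstractions as the other. In the second case the hnfs have the same abstractions and head variable, and their arguments are related in both directions. So $\mathrm{BT}(M)=\mathrm{BT}(N)$ by coinduction. Conversely, equality of Böhm trees has the property in Definition 6.1. ∎

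## 7. Conclusions

Both full abstraction theorems come from comparing the trees that a theory accepts with the trees that a model witnesses. The only Böhm-out argument needed is Lemma 2.5.

By Corollary 5.3, the theory of an extensional rgm and its set of witnessed recursive trees determine each other. The second problem of [BMR18] asks which theories between $\mathcal H^+$ and $\mathcal H^*$ are theories of rgms. It thus leads to a question that does not mention λ-terms.

**Problem.** Which sets of recursive trees are the set of witnessed recursive trees of some extensional rgm?

## References

- **[ALF23]** B. Accattoli, A. Lancelot and C. Faggian. Normal form bisimulations by value. arXiv:2303.08161, 2023.
- **[Bar84]** H. P. Barendregt. *The Lambda Calculus: Its Syntax and Semantics*. Revised edition, North-Holland, 1984.
- **[Böh68]** C. Böhm. Alcune proprietà delle forme β-η-normali nel λ-K-calcolo. *Pubblicazioni dell'Istituto per le Applicazioni del Calcolo* 696, 1968.
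- **[Bre14]** F. Breuvart. On the characterization of models of $\mathcal H^*$. *CSL-LICS 2014*, 24:1–24:10.
- **[BMPR16]** F. Breuvart, G. Manzonetto, A. Polonsky and D. Ruoppolo. New results on Morris's observational theory: the benefits of separating the inseparable. *FSCD 2016*, LIPIcs 52, 15:1–15:18.
- **[BMR18]** F. Breuvart, G. Manzonetto and D. Ruoppolo. Relational graph models at work. *Logical Methods in Computer Science* 14(3:2), 2018. arXiv:1703.10382.
- **[dC18]** D. de Carvalho. Execution time of λ-terms via denotational semantics and intersection types. *Mathematical Structures in Computer Science* 28(7):1169–1203, 2018.
- **[IMP19]** B. Intrigila, G. Manzonetto and A. Polonsky. Degrees of extensionality in the theory of Böhm trees and Sallé's conjecture. *Logical Methods in Computer Science* 15(1:6), 2019. arXiv:1802.07320.
- **[Kri93]** J.-L. Krivine. *Lambda-Calculus, Types and Models*. Ellis Horwood, 1993.
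- **[Las99]** S. B. Lassen. Bisimulation in untyped lambda calculus: Böhm trees and bisimulation up to context. *Electronic Notes in Theoretical Computer Science* 20:346–374, 1999.
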